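\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Tb}{\overline T}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{PropC}{Proposition C}
\newtheorem*{PropD}{Proposition D}
\newtheorem*{PropE}{Proposition E}
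\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\title{A short proof for local Galois symbols on $E\times E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with good ordinary reduction over a
$p$-adic field $F$, with $p$ odd. We give a short proof of the theorem
of Murre and Ramakrishnan that the Galois symbol is injective on the
Albanese kernel of $E\times E$ modulo $p$, and that this group has order
at most $p$. Their criterion for the order to be $p$ needs a correction,
as two examples show. We prove that the order is $p$ exactly when the
Galois group acts on $E[p]$ by scalars.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\Q_p$ with absolute Galois group
$G_F$, and let $E$ be an elliptic curve over $F$. The \emph{Albanese
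kernel} $T_F(E\times E)$ consists of the classes in $\CH_0(E\times E)$
whose degree and sum are both zero. Two points $P,Q$ of $E$ over a finite
extension $K/F$ give a \emph{symbol}
\[
\la P,Q\ra=[(P,Q)-(P,0)-(0,Q)+(0,0)]\in T_K(E\times E),
\]
and the norms of symbols generate $T_F(E\times E)$. Write
$\delta\colon E(K)/p\hookrightarrow H^1(K,E[p])$ for the Kummer map. The
\emph{Galois symbol map} is the homomorphism
\[
s_p\colon T_F(E\times E)/p\to H^2(F,E[p]^{\otimes2}),\qquad
N_{K/F}\la P,Q\ra\mapsto N_{K/F}(\delta P\cup\delta Q),
\]
where the norm in cohomology is corestriction. It is well defined by
\cite[Proposition 1.5]{So} and \cite[Corollary 2.4.1]{RS}, and it
commutes with norms and restrictions.

\begin{ThmA}
Suppose that $p$ is odd and that $E$ has good ordinary reduction.
\begin{enumerate}
\item[(a)] The map $s_p$ is injective, and $\dim_{\F_p}\im(s_p)\le1$.
\item[(b)] The dimension is $1$ if and only if $G_F$ acts on $E[p]$ by
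scalars. When $\mu_p\subset F$, this means that $F(E[p])/F$ is
unramified of degree at most $2$.
\item[(c)] If $E[p]\subset E(F)$, then $T_F(E\times E)/p\simeq\Z/p$, and
each of its elements is a symbol $\la P,Q\ra$ with $P,Q\in E(F)$.
\end{enumerate}
\end{ThmA}

\begin{CorB}
Under these hypotheses, if $E[p]$ is not semisimple, ramified or not,
then $T_F(E\times E)$ is $p$-divisible.
\end{CorB}

Parts (a) and (c) are exactly those of Theorem A of Murre and
Ramakrishnan \cite{MR}. Part (b) differs, because \emph{part (b) of their
theorem is false as stated}. It asserts that the dimension is $1$ if and
only if
\begin{itemize}
\item[$(*)$] $\mu_p\subset F$, the extension $F(E[p])/F$ is unramified,
and the prime-to-$p$ part of its degree is at most $2$.
\end{itemize}
This gives the wrong answer in two situations, and only in these: when
the action is scalar but $\mu_p\not\subset F$, and when $(*)$ holds with
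degree divisible by $p$. Section~5 gives an example of each.

The simplification comes from Proposition C. After an extension of degree
prime to $p$, each group $T_K(E\times E)/p$ has a distinguished generator
$\tau_K$, and these generators are compatible under all norms. The whole
theorem then reduces to deciding whether the single element $\tau_F$
vanishes. This replaces the separate study of the image in
\cite[\S3]{MR} and the three-step injectivity argument, carried out for
each of three types of $E[p]$, in \cite[\S6]{MR}.

Proposition C is a form of the computation by Raskind and Spiess of the
Mackey square of the units \cite[Lemma 4.2.1]{RS}. Hiranouchi \cite{H1}
extended that computation and deduced injectivity when
$E[p]\subset E(F)$, and Gazaki and Leal \cite[Theorem 3.14]{GL} build on
it in the wildly ramified case. We assume none of these results. Our
proof starts from Tate's norm and chain arguments \cite[\S4]{Ta}, and it
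needs no higher unit groups, Galois closures or auxiliary ramified
extensions. The idea used in the wild case is that of \cite[\S4]{MR}.

Only one case takes more work, namely that of an unramified,
non-semisimple $E[p]$. There the argument of \cite{MR} has a gap (see
Section~5), and we know of no earlier complete proof of injectivity.
Gazaki and Leal \cite[\S3]{GL} observed that, in the absence of wild
ramification, bilinearity and the projection formula need not give enough
relations. We obtain the missing relation from a curve whose reduction
contains the graph of Frobenius. Curves of this kind were used to
construct elements of $K_1$ by Mildenhall \cite{Md} and Spiess
\cite{Sp}. For two non-isogenous ordinary curves, injectivity can fail
\cite[Theorem 1.2]{H2}.

Section 1 lists the standard facts that we use, and Section 2 proves
Proposition C. Section 3 shows that $\tau_F=0$ in the non-semisimple case
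(Proposition D), using a curve constructed in the Appendix. Section 4
treats the semisimple case (Proposition E) and deduces Theorem A.

\section{Preliminaries on symbols}

From now on $p$ is odd and $E$ has good ordinary reduction. Let $\pi$ be
a uniformizer of $F$, let $k=\F_q$ be the residue field, and let
$\cE/\cO_F$ be the N\'eron model. Put $A=E\times E$ and
$\cA=\cE\times\cE$. The letters $K,L,M$ denote finite extensions of $F$,
and
\[
\Tb_K=T_K(A)/p,\qquad U_K=\cO_K^*/p\subset K^*/p=H^1(K,\mu_p).
\]
Restriction maps are usually left out of the notation.

\subsection{Norms of symbols}
The symbol $\la P,Q\ra$ is the exterior product of the divisor classes
$(P)-(0)$ and $(Q)-(0)$. It is therefore bilinear, and it satisfies in
each variable the projection formula
\[
N_{L/K}\la P,Q\ra=\la P,N_{L/K}Q\ra\qquad(P\in E(K),\ Q\in E(L)).
\]
Let $\epsilon_1(x,y)=(x,0)$ and $\epsilon_2(x,y)=(0,y)$, and consider the
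operator $\theta=(1-\epsilon_{1*})(1-\epsilon_{2*})$ on $\CH_0(A)$. If
$x$ is a closed point with residue field $L$ and coordinates
$P,Q\in E(L)$, then
\begin{equation}\label{theta}
\theta(x)=N_{L/F}\la P,Q\ra .
\end{equation}
A class in $T_F(A)$ projects to zero in $\CH_0(E)$ on each factor, so
$\theta$ fixes it. Thus $\theta$ is a projection onto $T_F(A)$, and the
norms of symbols do generate this group.

If $L/K$ is unramified, the norm is surjective on units and, by good
reduction, also from $E(L)$ to $E(K)$ \cite[Corollary 4.4]{Ma}.

\subsection{The Hilbert symbol}
Suppose that $\mu_p\subset F$, and fix a generator $\zeta$ of $\mu_p$.
On $F$-schemes it identifies $\Z/p$, $\mu_p$ and $\mu_p^{\otimes2}$. Let
$\inv_K\colon H^2(K,\mu_p)\simeq\F_p$ be the invariant map, and put
$(u,v)_K=\inv_K(u\cup v)$. This pairing on $K^*/p$ is skew-symmetric and
non-degenerate. Local class field theory
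\cite[Chapters XI, XIII, XIV]{Se1} gives the following.
\begin{enumerate}
\item[(H1)] $(u,v)_K=0$ if and only if $v$ is a norm from $K(u^{1/p})$.
\item[(H2)] $(u,v)_L=(u,N_{L/K}v)_K$ for $u\in K^*$ and $v\in L^*$.
\item[(H3)] The radical of the pairing on $U_K$ is the line of those $u$
for which $K(u^{1/p})/K$ is unramified. Its codimension in $U_K$ is
$[K:\Q_p]\ge p-1\ge2$.
\item[(H4)] $K^*/N_{L/K}L^*$ is isomorphic to the Galois group of the
largest abelian subextension of $L/K$.
\end{enumerate}

\subsection{Brauer groups}
These facts are needed only for the unramified, non-semisimple case. For
any scheme $Y$, the Kummer sequence in the flat topology gives an exact
sequence
\begin{equation}\label{kummer}
0\to\Pic(Y)/p\xrightarrow{\ \mathrm{cl}\ }H^2_\fl(Y,\mu_p)
\to\Br(Y)[p]\to0 .
\end{equation}
If $Y$ is a smooth projective connected curve over an algebraically
closed field, the middle group is thus identified with $\F_p$ by the
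degree. If $Y$ is a proper variety over $K$, a class $\beta$ in $\Br(Y)$
or in $H^2(Y,\mu_p)$ defines a character of $\CH_0(Y)$, given on closed
points by $\beta(y)=\inv_{K(y)}(y^*\beta)$. Pull-back of classes is
adjoint to push-forward of cycles.
\begin{enumerate}
\item[(B1)] For a smooth projective geometrically connected curve $D/K$,
this evaluation gives an isomorphism
$\Br(D)[p]\simeq\Hom(\Pic(D),\F_p)$ (Lichtenbaum \cite{Li}).
\item[(B2)] The Brauer group of a regular integral scheme injects into
that of its function field \cite[III.2.22]{Mi}.
\item[(B3)] The Brauer group of a smooth projective curve over $\cO_K$
is zero (Artin and Grothendieck \cite[\S\S2--3]{Gr}).
\end{enumerate}

\section{A key proposition}

Let $C\subset E[p]$ be the kernel of reduction. The group $G_F$ acts on
$E[p]/C$ by an unramified character $\nu$, and on $C$ by $\chi\nu^{-1}$,
where $\chi$ is the mod $p$ cyclotomic character. \emph{In this section
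and the next we assume that $\chi=\nu=1$.} Then $\mu_p\subset F$, and by
Cartier duality the connected--\'etale sequence over $\cO_F$ is
\begin{equation}\label{ce}
0\to\mu_p\xrightarrow{\ j\ }\cE[p]\xrightarrow{\ \eta\ }\Z/p\to0 .
\end{equation}
We have $H^1_\fl(\cO_K,\mu_p)=U_K$. Also $H^1_\fl(\cO_K,\cE)=0$ by Lang's
theorem and \cite[III.3.9, III.3.11]{Mi}, so that
$H^1_\fl(\cO_K,\cE[p])=E(K)/p$. Hence \eqref{ce} gives an exact sequence
\begin{equation}\label{les}
\Z/p\xrightarrow{\ 1\mapsto e\ }U_K\xrightarrow{\ \iota\ }E(K)/p
\longrightarrow H^1(\cO_K,\Z/p).
\end{equation}
Here $e\in U_F$ is the class of the $\mu_p$-torsor $\eta^{-1}(1)$, so
$F(E[p])=F(e^{1/p})$. Since $\delta\iota=j_*$ and $\delta$ is injective,
$\iota$ commutes with norms and restrictions. The last group in
\eqref{les} consists of unramified characters. So every element of
$E(K)/p$ lies in the image of $\iota$ over the unramified extension of
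$K$ of degree $p$.

\begin{PropC}
There are elements $\tau_K\in\Tb_K$, one for each finite extension $K/F$,
such that
\begin{enumerate}
\item[(i)] $\la\iota u,\iota v\ra=(u,v)_K\,\tau_K$ for all $u,v\in U_K$;
\item[(ii)] $N_{L/K}\tau_L=\tau_K$ for every finite extension $L/K$;
\item[(iii)] $\tau_K$ generates $\Tb_K$.
\end{enumerate}
\end{PropC}

\begin{proof}
(i) Suppose first that $(u,v)_K=0$. By (H1), $v=N_{L/K}w$ for a unit $w$
of $L=K(u^{1/p})$. As $u$ is trivial in $U_L$, we get
$\la\iota u,\iota v\ra=N_{L/K}\la\iota u,\iota w\ra=0$.

By (H3) there are pairs with $(u,v)_K\ne0$. For these put
$\tau(u,v)=(u,v)_K^{-1}\la\iota u,\iota v\ra$. The linear map
$v\mapsto\la\iota u,\iota v\ra$ kills the kernel of $(u,\cdot)_K$, so
$\tau(u,v)$ does not change when only $v$ is varied. The same holds for
$u$. Given two such pairs $u,v$ and $u',v'$, choose $w$ outside the two
hyperplanes $(u,\cdot)_K=0$ and $(u',\cdot)_K=0$. Then
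\[
\tau(u,v)=\tau(u,w)=\tau(u',w)=\tau(u',v').
\]
We take this common value for $\tau_K$.

(ii) By transitivity we may suppose that no field lies strictly between
$K$ and $L$. Then $K^*/N_{L/K}L^*$ is cyclic by (H4), and so is its
subgroup $\cO_K^*/N_{L/K}\cO_L^*$. Thus $N_{L/K}U_L$ has codimension at
most $1$ in $U_K$, and by (H3) it is not contained in the radical. Using
(H2), choose $u\in U_K$ and $v\in U_L$ with
$(u,v)_L=(u,N_{L/K}v)_K=1$. Then
\[
N_{L/K}\tau_L=N_{L/K}\la\iota u,\iota v\ra
=\la\iota u,\iota N_{L/K}v\ra=\tau_K .
\]

(iii) Norms of symbols generate, so by (ii) it suffices to show that
$\la P,Q\ra\in\F_p\tau_K$ for all $K$ and all $P,Q\in E(K)$. Let
$K\subset L\subset M$ be successive unramified extensions of degree $p$.
Write $Q=N_{L/K}Q'$. Modulo $p$ we have $P=\iota u$ with $u\in U_L$, and
$Q'=\iota v$ with $v\in U_M$. Write $u=N_{M/L}u'$ with $u'\in U_M$. Then
\[
\la P,Q\ra=N_{L/K}\la\iota u,Q'\ra=N_{M/K}\la\iota u',\iota v\ra
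=(u',v)_M\,\tau_K .\qedhere
\]
\end{proof}

Let $\gamma_K\colon H^2(K,\mu_p^{\otimes2})\to H^2(K,E[p]^{\otimes2})$ be
the map induced by $j\otimes j$. From (i) and $\delta\iota=j_*$ we get
\begin{equation}\label{stau}
s_p(\tau_K)=\gamma_K\bigl(\inv_K^{-1}(1)\bigr).
\end{equation}

\section{Vanishing in the non-semisimple case}

\begin{PropD}
If $\chi=\nu=1$ and $E[p]$ is not semisimple, then $\Tb_F=0$.
\end{PropD}

In this section $K=F(E[p])=F(e^{1/p})$, which has degree $p$ over $F$. We
must show that $\tau_F=0$.

\subsection{Proof in the wild case}
If $K/F$ is ramified, (H3) gives $v\in U_F$ with $(e,v)_F=1$. Since
$\iota e=0$, we have $\tau_F=\la\iota e,\iota v\ra=0$. \qed

\subsection{Proof in the unramified case}
Suppose that $K/F$ is unramified. A prime on a scheme will denote base
change from $\cO_F$ to $\cO_K$. Let $\Gamma\subset\cA_k$ be the graph of
the $q$-Frobenius endomorphism $\phi$ of $\cE_k$. If $Y$ is an
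$\cO_F$-scheme containing $\Gamma$ and $\xi\in H^2_\fl(Y',\mu_p)$, let
$\deg_\Gamma\xi\in\F_p$ be the degree of the restriction of $\xi$ to
$\Gamma_{\bar k}$. The following is proved in the Appendix.

\begin{Lemma}\label{curve}
There are a regular integral $\cO_F$-scheme $X$ containing $\Gamma$, and
an $\cO_F$-morphism $g\colon X\to\cA$ which is the identity on $\Gamma$,
such that
\begin{enumerate}
\item[(i)] the generic fibre $D$ of $X$ is a smooth projective
geometrically connected curve;
\item[(ii)] if $\xi\in H^2_\fl(X',\mu_p)$ vanishes on $D_K$, then
$\deg_\Gamma\xi=0$.
\end{enumerate}
\end{Lemma}

We construct a class $\alpha$ on $A_K$ which detects $\tau_K$, and show
that the difference between $\alpha$ and its Galois conjugate has
non-zero degree on $\Gamma$. If $\tau_F$ were non-zero, the Brauer class
of $\alpha$ on $D_K$ would descend to $D$, and this degree would vanish.

\medskip\noindent
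\textbf{Step I: The class $\alpha$.}
The torsor $\eta^{-1}(1)$ is trivial over $\cO_K$, so there is a
retraction $r\colon\cE'[p]\to\mu_p$ of $j$. For $\sigma\in\Gal(K/F)$, the
difference $\sigma r-r$ is $\eta$ followed by a homomorphism
$\Z/p\to\mu_p$. This homomorphism is additive in $\sigma$, and it is not
always zero because $E[p]$ does not split over $F$. Choose $\sigma$ so
that it is $1\mapsto\zeta$.

Let $\kappa\in H^1_\fl(\cE,\cE[p])$ be the class of the torsor
$p\colon\cE\to\cE$, so that $P^*\kappa=\delta P$ for $P\in E(L)$. Put
\[
t=r_*\kappa\in H^1_\fl(\cE',\mu_p),\qquad
c=\eta_*\kappa\in H^1(\cE,\Z/p).
\]
On $E_K$ we have $\sigma t=t+c$. With subscripts denoting pull-back from
the two factors, set
\[
\alpha=t_1\cup t_2\in H^2(A_K,\mu_p),\qquad
\omega=t_1\cup c_2+c_1\cup\sigma t_2\in H^2_\fl(\cA',\mu_p).
\]
The first product uses the identification $\mu_p^{\otimes2}=\mu_p$ on the
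generic fibre. The products in $\omega$ use only the $\Z/p$-module
structure of $\mu_p$, so they are defined on $\cA'$. Expanding
$\sigma\alpha=(t_1+c_1)\cup\sigma t_2$ gives
\begin{equation}\label{cob}
\sigma\alpha-\alpha=\omega|_{A_K}.
\end{equation}

Let $x$ be a closed point of $A_K$, with residue field $L$ and
coordinates $P,Q$. The linear form $\inv_L\circ(r\otimes r)_*\circ s_p$
on $\Tb_L$ sends $\la P,Q\ra$ to $\alpha(x)$, and by \eqref{stau} it
sends the generator $\tau_L$ to $1$. Hence $\la P,Q\ra=\alpha(x)\tau_L$.
Now \eqref{theta} and Proposition C(ii) give
\begin{equation}\label{eval}
\theta(N_{K/F}z)=\alpha(z)\,\tau_F\quad\text{in }\Tb_F,
\qquad\text{for all }z\in\CH_0(A_K).
\end{equation}

\medskip\noindent
\textbf{Step II: $\deg_\Gamma\omega\ne0$.}
The group $H^1_\fl(\cE_{\bar k},\mu_p)$ embeds in
$\bar k(\cE_{\bar k})^*/p$, and $\phi^*$ carries every rational function
to a $p$-th power. So $\phi^*$ kills this group. On the other hand
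$\phi^*c=c$, because $c$ is defined over $k$ and absolute Frobenius acts
trivially on \'etale cohomology. Thus $\omega$ restricts to $t\cup c$ on
$\Gamma_{\bar k}\simeq\cE_{\bar k}$.

By (B3) and \eqref{kummer}, $t\cup c$ is the class of a line bundle on
$\cE'$. Its degree may therefore be computed on $E_{\bar F}$. There $t$
and $c$ form the basis $r,\eta$ of
$H^1(E_{\bar F},\Z/p)=\Hom(E[p],\Z/p)$. The cup product on this plane is
alternating and non-degenerate, so $t\cup c\ne0$.

\medskip\noindent
\textbf{Step III: $\tau_F=0$.}
Suppose that $\tau_F\ne0$. Then the formula $\theta(z)=\lambda(z)\tau_F$
in $\Tb_F$ defines a homomorphism $\lambda\colon\CH_0(A)\to\F_p$. By (B1)
and \eqref{kummer}, the character $\lambda\circ g_*$ of $\Pic(D)$ is
given by a class $\beta\in H^2(D,\mu_p)$. For $z\in\Pic(D_K)$, formula
\eqref{eval} shows that
\[
\beta_K(z)=\beta(N_{K/F}z)=\lambda(N_{K/F}\,g_*z)=(g^*\alpha)(z).
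\]
By (B1) over $K$, the difference $g^*\alpha-\beta_K$ is the class of a
line bundle on $D_K$. Extend it to a line bundle $\cL$ on the regular
scheme $X'$. Since $\sigma\beta_K=\beta_K$, it follows from \eqref{cob}
that
\[
g^*\omega-\mathrm{cl}(\sigma\cL)+\mathrm{cl}(\cL)
\]
vanishes on $D_K$. The bundles $\cL$ and $\sigma\cL$ have the same degree
on $\Gamma'$, because $\Gamma$ is defined over $k$. Lemma
\ref{curve}(ii) now gives $\deg_\Gamma\omega=0$, contrary to Step II.
\qed

\section{Non-trivial classes and injectivity of $s_p$}

We drop the assumption on $\chi$ and $\nu$, and let $F_1/F$ be the
extension cut out by these two characters. Its degree is prime to $p$.
Hence restriction from $F$ to $F_1$ is injective, and the norm is
surjective, both for $\Tb$ and for the cohomology of $\F_p[G_F]$-modules.
Moreover, $E[p]$ is semisimple over $F$ if and only if it is so over
$F_1$, that is, if and only if $E[p]\subset E(F_1)$. In that case $C$ is
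a direct summand of $E[p]$, so $H^2(F,C^{\otimes2})$ is a subgroup of
$H^2(F,E[p]^{\otimes2})$.

\begin{PropE}
If $E[p]$ is semisimple, then $s_p$ maps $\Tb_F$ isomorphically onto
$H^2(F,C^{\otimes2})$.
\end{PropE}

\begin{proof}
Over $F_1$ this follows from Proposition C(iii) and \eqref{stau}, since
$\gamma_{F_1}$ is injective. Restriction then gives injectivity over $F$,
and taking norms gives the image.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $E[p]$ is not semisimple, the action is not scalar, and
$\Tb_F\subset\Tb_{F_1}=0$ by Proposition D. This also proves Corollary B.
If $E[p]$ is semisimple, $s_p$ is injective by Proposition E, and by
local Tate duality its image is dual to
$\Hom_{G_F}(C^{\otimes2},\mu_p)$. This space is a line if
$\chi^2\nu^{-2}=\chi$, and is zero otherwise. The condition says that
$\chi\nu^{-1}=\nu$, that is, that the action is scalar. We have proved
(a) and the first assertion of (b).

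If $\mu_p\subset F$, then $G_F$ acts through $\mathrm{SL}_2(\F_p)$, in
which the scalars $\pm1$ are the only elements of order at most $2$. A
scalar action is given by $\nu$, and so is unramified. This completes
(b).

Finally, if $E[p]\subset E(F)$, then $F_1=F$, and $\Tb_F$ has order $p$
by (a) and (b). By Proposition C, each of its elements has the form
$\la\iota u,\iota v\ra$. This is (c).
\end{proof}

\section{Remarks on the condition $(*)$}

\begin{Example}[$(*)$ is not necessary]
Take $p=5$ and $E\colon y^2=x^3+x$ over $\Q_5$. The reduction has $4$
points over $\F_5$, so it is ordinary with trace of Frobenius $2$, and
$\nu$ sends Frobenius to $2\in\F_5^*$. Since $\chi$ maps inertia onto
$\F_5^*$, some lift $\varphi$ of Frobenius has $\chi(\varphi)=4$. It acts
on $E[5]$ by a triangular matrix with diagonal $(2,2)$, so $\varphi^5$
acts as the scalar $2$. Let $F$ be the fixed field of the group of all
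elements that act by scalars. Then $\im(s_5)\ne0$ over $F$, although
$\mu_5\not\subset F$ and $[F(E[5]):F]=4$.
\end{Example}

In \cite[\S3.20]{MR} the inclusion $\mu_p\subset F$ is deduced from
$\chi=\nu^2$. That equation implies only that $F(\mu_p)/F$ is unramified.

\begin{Example}[$(*)$ is not sufficient]
Take $p=3$ and $F=\Q_3(\mu_3)$, and let $u$ be a unit such that
$F(u^{1/3})$ is the unramified cubic extension. The curve
$E\colon y^2+xy=x^3+u$ has discriminant $\Delta=-u(1+432u)$ and
$j$-invariant $1/\Delta$. Both are units, so the reduction is good and
ordinary. The field $F(E[3])$ contains $\Delta^{1/3}$
\cite[\S5.3]{Se2}, and $1+432u\in1+27\cO_F$ is a cube. So it contains
$u^{1/3}$. Since $\chi=1$, the extension $F_1/F$ is unramified of degree
at most $2$, and $[F(E[3]):F_1]\le3$. Hence $F(E[3])=F_1(u^{1/3})$ is
unramified of degree $3$ or $6$ over $F$. Thus $(*)$ holds, but $E[3]$ is
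not semisimple and $s_3=0$.
\end{Example}

The vanishing of $s_p$ in this example can be checked without Section 3.
Pass to $F_1$, so that $\chi=\nu=1$ and $e\ne1$. Then
$H^2(F_1,\mu_p^{\otimes2})$ is generated by $e\cup v$ for some
$v\in F_1^*$. Since $j_*e=0$, the map $\gamma_{F_1}$ is zero, and so is
$s_p$ by \eqref{stau}. In the unramified, non-semisimple case, both the
non-vanishing argument of \cite[\S5]{MR} and the injectivity argument of
\cite[\S6]{MR} treat this map as injective.

\section*{Appendix: A curve through the graph of Frobenius}

We prove Lemma \ref{curve}. The aim is to find a hypersurface in $\cA$,
regular along $\Gamma$, on which the rest of the special fibre meets
$\Gamma$ only at points of degree divisible by $p^2$.

\subsection*{A1. The construction}
Let $I$ be the ideal sheaf of $\Gamma$ in $\cA$. As $\Gamma$ is an
abelian subvariety of $\cA_k$, its conormal sheaf $I/(I^2,\pi)$ in
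$\cA_k$ is trivial. This gives a surjection $I\to\cO_\Gamma$. Choose an
ample sheaf $\cO(1)$ on $\cA$ with two sections $a_0,a_1$ that have no
common zero on $\Gamma$; a suitable power of any ample sheaf will do.
They define a finite map $\Gamma\to\mathbb P^1_k$, say of degree $m$. By
Serre's vanishing theorem we can choose a multiple $n$ of $p^2$, with
$q^n>m$, for which
\[
H^0(\cA,I(n))\to H^0(\Gamma,\cO_\Gamma(n))
\]
is surjective. Let $h$ be an irreducible binary form of degree $n$ over
$k$, and lift $h(a_0,a_1)$ to a section $f$ of $I(n)$. The zero set $Z$
of $h(a_0,a_1)$ on $\Gamma$ is the fibre over a closed point of
$\mathbb P^1_k$ of degree $n$. So $Z$ has at most $m$ points, each of
degree divisible by $p^2$.

For a binary form $b$ of degree $n$ over $\cO_F$, put
$f_b=f+\pi\,b(a_0,a_1)$. Near a point of $\Gamma\setminus Z$ we have
$I=(\pi,f_b)$, so there the hypersurface $f_b=0$ is smooth over $\cO_F$,
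with special fibre $\Gamma$. At $y\in Z$ it is regular unless
$f_b\in\m_y^2$, where $\m_y$ is the maximal ideal of $\cO_{\cA,y}$.
Suppose that this happens for two forms $b$ and $\tilde b$. Since
$\pi\notin\m_y^2$, the section $(b-\tilde b)(a_0,a_1)$ vanishes at $y$,
so $b\equiv\tilde b$ modulo $(\pi,h)$. Each point of $Z$ thus excludes at
most one of the $q^n$ classes of forms modulo $(\pi,h)$. As $q^n>m$, we
can choose $b$ so that the hypersurface is regular along all of $\Gamma$.

Exactly one irreducible component of the hypersurface then meets
$\Gamma$. Let $X$ be the regular locus of its normalization, and let
$g\colon X\to\cA$ be the natural map. A neighbourhood of $\Gamma$ is
unchanged by these operations. The generic fibre $D$ is a normal, hence
smooth, projective integral curve. The origin of $\Gamma$ is not in $Z$,
so it lifts to an $F$-point of $D$ by Hensel's lemma. Hence $D$ is
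geometrically connected, which proves (i).

\subsection*{A2. Degrees on $\Gamma$}
The scheme $X'$ is \'etale over $X$ with connected generic fibre, so it
is regular and integral. Its points over $Z$ have degree divisible by $p$
over the residue field of $K$. Every component of the special fibre other
than $\Gamma'$ meets $\Gamma'$ only at such points, and so has
intersection number divisible by $p$ with $\Gamma'$. The same then holds
for $\Gamma'$ itself, because it has multiplicity one in the principal
divisor of $\pi$.

Now let $\xi\in H^2_\fl(X',\mu_p)$ vanish on $D_K$. By (B2) and
\eqref{kummer}, $\xi=\mathrm{cl}(\cM)$ for a line bundle $\cM$ whose
restriction to $D_K$ is a $p$-th power. Since $X'$ is regular, $\cM$ is
the product of a $p$-th power and the bundle of a divisor supported on
the special fibre. Both have degree divisible by $p$ on $\Gamma'$, so
$\deg_\Gamma\xi=0$. This proves (ii). \qed

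\end{document}
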